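# APERIODICITY IS TYPICAL IN PROBLEMS OF OPTIMALLY DENSE PACKINGS

Claude

*Autonomous unpublished manuscript*

**Abstract**

We ask how common it is for a body to have no periodic packing of optimal density. In Euclidean space of dimension $n\ge3$ we prove that this is the rule: for every star body outside a set of first Baire category, each densest packing by congruent copies uses infinitely many orientations. In the hyperbolic plane aperiodicity is not typical. There we find the optimal density exactly for an open set of star bodies, and show that periodic packings attain it. We also show that optimal density in the hyperbolic plane is not a continuous function of the body.

Subject Classification: 52C17, 52C23, 52C26, 54E52

## I. Introduction

Our subject is the densest packings of Euclidean space $\mathbb E^n$ or hyperbolic space $\mathbb H^n$ by copies of one body, and the question whether they are crystals. A "packing" is a collection of images of the body, under the group $\mathcal G^n$ of orientation preserving isometries, no two of which "overlap", that is, share an interior point. It is "periodic" if its symmetry group has a fundamental domain of finite volume. Following [BHRS], we call the body "aperiodic" if none of its optimally dense packings is periodic. The meaning of optimal density is recalled in section II.

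The classical results favor crystals. Lattice packings are optimal for centrally symmetric convex bodies in the plane [Feje], and for balls in dimensions 3, 8 and 24 [Hale], [Viaz], [CKMR]. For many nonconvex solids the best packings found by computer are crystals with small unit cells [GrRD], [ToJi].

Against this stand examples built for the purpose. They begin with the aperiodic sets of tiles of Berger and Penrose (see [Radi]), and include Schmitt's star-shaped disk with no periodic densest packing [Schm] and the recent single tiles of [SMKG] and [Tsio]. Some, such as the quaquaversal tilings [CoRa], display infinitely many orientations. An example of this kind does not say what happens when its shape is slightly disturbed.

In hyperbolic space aperiodicity occurs without design: Bowen and Radin proved that balls are aperiodic for all but countably many radii [BoR1]. In discussing this contrast, Bowen, Holton, Radin and Sadun suggested that aperiodicity might be a generic feature of optimal density problems [BHRS, section III]. Our goal is to decide whether it is.

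The closest earlier results are of two kinds. G. Fejes Tóth showed that the densest packings of a typical convex disk are not lattice-like [FejG], which excludes lattices but not other crystals. Miękisz and Radin showed that a generic summable interaction on a lattice has no periodic ground state [MiRa]; see [EnMi] for later work. Their theorem is the model for ours, but it relies on perturbations of arbitrarily long range. For rapidly decaying interactions in one dimension, generic ground states are periodic [Cont]. When a hard body is perturbed, only its contacts with its immediate neighbors are affected.

We work with star bodies, which form a natural complete metric space. In section III we prove that for $n\ge3$ the typical star body in $\mathbb E^n$ is aperiodic, and indeed that none of its densest packings has only finitely many orientations. This also excludes quasicrystals of the kite and dart type. The proof needs no knowledge of any densest packing.

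The idea is as follows. Take a nearly optimal packing of long period, and twist its bodies slightly so that their orientations freely generate a free group. Give the body thin needles, and cut thin slits where the needles of its neighbors arrive. Two copies of the new body can then come close only in nearly the relative positions that occur in the twisted packing. In a packing with few orientations, freeness forces the clusters of close bodies to be small. Small clusters can be pushed together, so such a packing is not optimal.

In section IV we show that in $\mathbb H^2$, where the example of disks makes the suggestion look safest, it fails for star bodies.

## II. The Space of Star Bodies

Fix an origin $\mathcal O$, and let $S^{n-1}$ be the sphere of directions there.

**Definition 1.** A "star body" $K$ is the union of geodesic segments from $\mathcal O$, of length $\rho_K(u)$ in the direction $u$, where the "radial function" $\rho_K$ is positive and continuous on $S^{n-1}$. The star bodies form a complete metric space $\mathcal S$ with the distance $\max|\log\rho_K-\log\rho_L|$. A property is "typical" if it holds on a countable intersection of dense open subsets of $\mathcal S$.

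We record a packing of $K$ as a set $P\subset\mathcal G^n$, the bodies being the sets $gK$ for $g\in P$, and call $g\mathcal O$ the "center" of $gK$. (If $K$ has symmetries this involves a choice. It can be made independently and uniformly at random for each body, and does not affect densities.) If $K\subset L$, every packing of $L$ is then also a packing of $K$.

**Definition 2.** The "center density" of a $\mathcal G^n$-invariant probability measure on packings of $K$ is the expected number of centers per unit volume. Its maximum is denoted $c(K)$, and $D(K)=c(K)\,\mathrm{vol}(K)$ is the "optimal density". An ergodic measure attaining the maximum is "optimally dense", and so is any packing generic for such a measure.

We use the following facts from [BoR1], [BoR2], [BHRS].

- Optimally dense measures exist, and almost every packing for such a measure is optimally dense.
- The fraction of a ball covered by an optimally dense packing tends to $D(K)$ as the radius grows.
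- A packing with cocompact symmetry group is generic for the invariant measure on its orbit, whose center density can be read off from a fundamental domain.

Clearly $c(K)\ge c(L)$ when $K\subset L$.

In $\mathbb E^n$ this agrees with the classical notion. Let $B_t$ be the ball of radius $t$ about the origin, and put
$$\bar c(P)=\limsup_{t\to\infty}\frac{\#\{g\in P: g\mathcal O\in B_t\}}{\mathrm{vol}(B_t)} .$$
Then $c(K)$ is the supremum of $\bar c(P)$ over all packings of $K$. It is also the supremum over periodic packings, as one sees by repeating the contents of a suitable large cube.

We write a Euclidean motion as $g(x)=A_gx+a_g$, with $A_g\in SO(n)$.

**Definition 3.** A packing in $\mathbb E^n$ has "at most $m$ orientations" if its bodies fall into at most $m$ classes under translation, so that it can be recorded with at most $m$ different rotations $A_g$. We let $c_m(K)$ be the supremum of $\bar c(P)$ over such packings of $K$.

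Both $c$ and $c_m$ are monotone in $K$, and both are multiplied by $\lambda^{-n}$ when $K$ is replaced by $\lambda K$. They are therefore continuous on $\mathcal S$. By Bieberbach's theorem, a periodic packing of $\mathbb E^n$ has finitely many orientations.

## III. Aperiodicity in Euclidean Space

**Theorem 1.** *Let $n\ge3$. For every $m$, the star bodies $K$ in $\mathbb E^n$ with $c_m(K)<c(K)$ form a dense open subset of $\mathcal S$.*

Since the set is open, it contains a dense set of smooth bodies and a dense set of polyhedra. Intersecting over $m$ gives the result we are after.

**Corollary 1.** *For $n\ge3$ the typical star body in $\mathbb E^n$ is aperiodic. Each of its optimally dense packings has infinitely many orientations, and there are uncountably many such packings up to congruence.*

Proof. An optimally dense packing has $\bar c(P)=c(K)$, so only the last assertion needs comment. If it failed, an optimally dense measure would be concentrated on one orbit. The packings in that orbit would be periodic, as in [BHRS, Theorem 2]. ∎

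Proof of Theorem 1. Openness follows from continuity. For density, fix $m$ and a star body $K$ with smooth radial function $\rho$. We will find bodies $L$ arbitrarily near $K$ with $c_m(L)<c(L)$. We first fix notation, then state four lemmas and deduce the theorem from them.

Let $N(x)=|x|/\rho(x/|x|)$ and $N(0)=0$, so that $\lambda K=\{N\le\lambda\}$. Let $\Lambda$ be a Lipschitz constant for $N$, choose $0<r<R$ with $B_r\subset K\subset B_R$, and put $\kappa=\Lambda R\ge1$. Take any $\delta$ with
$$0<\delta<\frac{r}{12m\kappa R},\qquad\text{and put}\qquad \delta_1=\frac{\delta}{4\kappa},\qquad \tau=\frac{\delta_1}{(6m+4)\kappa}. \tag{1}$$

For a motion $h$ define
$$\gamma(h)=\min_x\ \max\{N(x),\,N(h^{-1}x)\}.$$
The bodies $\lambda K$ and $h(\lambda K)$ meet if and only if $\gamma(h)\le\lambda$, and overlap if and only if $\gamma(h)<\lambda$. The function $\gamma$ is continuous and has these properties:

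- $\gamma(h^{-1})=\gamma(h)$.
- $|a_h|\le 2R\gamma(h)$. In particular, $|a_h|\le3R$ when $\gamma(h)\le1+\delta$.
- Multiplying $a_h$ by $t>0$ multiplies $\gamma(h)$ by $t$.
- Adding $v$ to $a_h$ changes $\gamma(h)$ by at most $\Lambda|v|$.

Call $h$ "close" if $\gamma(h)\le1+\delta_1$. Call two motions $g,g'$ close if $g^{-1}g'$ is close. The "clusters" of a set of motions are its connected components under this relation.

**Lemma 1.** *Let $0<\lambda\le1$, and let $P$ be a packing of $\lambda K$ in which every cluster has at most $m$ members. Then $\bar c(P)\le(1-\tau)^n\lambda^{-n}c(K)$.*

**Lemma 2.** *There is a periodic packing $Q$ of $K$, by pairwise disjoint bodies, with $\bar c(Q)>(1-\tau)^nc(K)$, for which the finite set*
$$F=\{g^{-1}g' : g,g'\in Q,\ g\ne g',\ \gamma(g^{-1}g')\le1+\delta\}$$
*has the following properties.*

*(a) $A_f^2\ne I$ for $f\in F$.*

*(b) A product of at most $m$ elements of $F$ which has trivial rotation part is the identity.*

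Note that $F=F^{-1}$, and that $F$ is not empty, by Lemma 1. For $u\in S^{n-1}$ define the "needle"
$$\sigma(u)=\{t\rho(u)u:\ 1\le t\le1+\delta\}.$$
Given a finite set $U\subset S^{n-1}$, let $\Sigma$ be the union of the needles $\sigma(u)$, $u\in U$. Let $Z\subset S^{n-1}$ be the set of directions of the points of $K\cap f\Sigma$, for $f\in F$. The slits will be cut along $Z$.

**Lemma 3.** *The set $U$ can be chosen so that the following hold.*

*(a) For $f\in F$, the set $f\Sigma$ misses every ray from the origin with direction in $U$.*

*(b) Suppose $1\le\gamma(h)\le1+\delta_1$, and every point of $h\Sigma\cap\operatorname{int}K$ has its direction in $Z$. Then for some $f\in F$ we have $A_h=A_f$ and $|a_h-a_f|\le2\kappa\delta R$.*

**Lemma 4.** *For every $\eta>0$ there is a star body $L$, with $(1-2\kappa\delta)K\subset L\subset(1+\delta)K$, such that the following hold.*

*(a) $Q$ is a packing of $L$.*

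*(b) If $L$ and $hL$ do not overlap, then $\gamma(h)\ge1-\eta$. If in addition $h$ is close, then for some $f\in F$*
$$\|A_h-A_f\|<\eta\qquad\text{and}\qquad|a_h-a_f|<3\kappa\delta R .$$

To deduce the theorem, choose $\eta\in(0,1)$ so small that:

(i) $(1-\eta)^{-n}(1-\tau)^nc(K)<\bar c(Q)$;

(ii) a product of at most $m$ of the rotations $A_f$, $f\in F$, which is within $m\eta$ of $I$ equals $I$;

(iii) $3m^2R\eta<r/4$.

Let $L$ be given by Lemma 4. By (1) it contains $B_{r/2}$. Let $P$ be a packing of $L$ with at most $m$ different rotations $A_g$. We claim that its clusters have at most $m$ members.

If not, some connected subset of a cluster has exactly $m+1$ members, and two of these, $g\ne g'$, have the same rotation. They are joined by a chain of $k\le m$ close pairs. Thus $g^{-1}g'=h_1\cdots h_k$, where each $h_s$ is close and $h_sL$ does not overlap $L$. Let $f_s\in F$ correspond to $h_s$ as in Lemma 4(b).

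The rotation part of $f_1\cdots f_k$ is within $m\eta$ of that of $g^{-1}g'$, which is $I$. By (ii) and Lemma 2(b), $f_1\cdots f_k$ is the identity. The translation part of $h_1\cdots h_k$ is
$$\sum_{s=1}^kA_{h_1}\cdots A_{h_{s-1}}a_{h_s}.$$
Comparing this term by term with the same sum for the $f_s$, which vanishes, we get
$$|a_g-a_{g'}|\le m(3\kappa\delta R+m\eta\cdot3R)<r/2$$
by (1) and (iii). So $gL$ and $g'L$ overlap, a contradiction. This proves the claim.

By Lemma 4(b), $P$ is a packing of $(1-\eta)K$. Lemma 1, condition (i) and Lemma 4(a) now give
$$c_m(L)\le(1-\eta)^{-n}(1-\tau)^nc(K)<\bar c(Q)\le c(L).$$
Since $\delta$ can be arbitrarily small, $L$ is as near $K$ as we wish. It remains to prove the lemmas.

Proof of Lemma 1. In each cluster choose one center $b$, and translate the whole cluster by $-\tau b$. Every center of the cluster is within $3mR$ of $b$.

Relative positions within a cluster do not change. Consider $g,g'$ in different clusters, so that $\gamma=\gamma(g^{-1}g')>1+\delta_1$. Their relative displacement has length at most
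$$\tau(|a_g-a_{g'}|+6mR)\le\tau(2R\gamma+6mR).$$
The new value of $\gamma$ is therefore at least
$$\gamma(1-2\kappa\tau)-6m\kappa\tau\ \ge\ 1+\delta_1-(6m+4)\kappa\tau\ =\ 1 .$$
So we still have a packing of $\lambda K$. A center $a$ has moved to within $3mR$ of $(1-\tau)a$, so the new packing has upper center density $(1-\tau)^{-n}\bar c(P)$. This is at most $c(\lambda K)=\lambda^{-n}c(K)$. ∎

Proof of Lemma 2. Start with a periodic packing of center density greater than $(1-\tau)^nc(K)$. Multiplying all centers by a factor slightly greater than 1 makes the bodies disjoint and keeps this inequality. Choose a lattice of periods whose nonzero vectors are all longer than $3mR$. Write the packing as $\{tg_i\}$, where $t$ runs through the lattice translations and $i=1,\dots,M$.

Now perturb the rotations $A_i=A_{g_i}$, keeping the centers fixed and the bodies disjoint, so that $A_1,\dots,A_M$ freely generate a free group. This is possible by a standard argument [Epst]. The group $SO(3)$ contains free groups of every finite rank, so each nontrivial reduced word defines a nonconstant analytic map on the connected manifold $SO(n)^M$. The tuples which satisfy some relation thus form a set of first category. Call the perturbed packing $Q$.

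Each $f\in F$ has the form $g_i^{-1}tg_j$. Here $i\ne j$, because $|a_f|\le3R$. So $A_f=A_i^{-1}A_j$ has infinite order, which proves (a).

For (b), consider more generally a product of factors $g_{i_s}^{-1}t_sg_{j_s}$ whose translation parts have total length at most $3mR$. We show, by induction on the number of factors, that the product is the identity if its rotation part is trivial.

A factor with $i_s=j_s$ is a translation by a rotated lattice vector of length at most $3mR$. It is therefore the identity, and can be dropped. If there is no such factor, the word $\prod_sA_{i_s}^{-1}A_{j_s}$ can be trivial only if $j_s=i_{s+1}$ for some $s$. The two corresponding factors then merge into the single factor $g_{i_s}^{-1}t_st_{s+1}g_{j_{s+1}}$, and the total length of the translation parts does not increase. ∎

Proof of Lemma 3. We begin with three preliminary facts.

First, needles do not penetrate deeply:
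$$N(y)\ge1-\kappa\delta\qquad\text{if }\gamma(h)\ge1\text{ and }y\in h((1+\delta)K). \tag{2}$$
Indeed $y$ is within $\delta R$ of a point of $hK$, and $N\ge1$ on $hK$. In particular the origin is not on any of the needles $f\sigma(u)$, and $Z$ is compact.

Second, close bodies are penetrated. Let $C$ be the compact set of motions with $1\le\gamma(h)\le1+\delta_1$. For $h\in C$ choose $y$ with $N(y)\le1+\delta_1$ and $N(h^{-1}y)\le1+\delta_1$, and put $y'=(1-\delta_1)y$. Then
$$N(y')<1\qquad\text{and}\qquad 1\le N(h^{-1}y')\le1+\delta_1+2\kappa\delta_1<1+\delta .$$
So $h\sigma(u)$ meets $\operatorname{int}K$ for some $u$. This is an open condition on $(h,u)$. By compactness there are nonempty open sets $W_1,\dots,W_p\subset S^{n-1}$ such that, for each $h\in C$, the condition holds for all $u$ in one of them.

Third, let $\pi$ be the orthogonal projection onto a hyperplane, and let $A,A'\in SO(n)$. Then
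$$\pi Ax\wedge\pi A'x=0\ \text{ for all }x\quad\Longrightarrow\quad\pi A=\pm\pi A'. \tag{3}$$
To see this, write $\pi Ax=\mu(x)\,\pi A'x$ wherever $\pi A'x\ne0$. Additivity gives $\mu(x)=\mu(y)$ when $\pi A'x$ and $\pi A'y$ are independent. Since $\pi A'$ has rank $n-1\ge2$, the function $\mu$ is constant, and comparing norms gives $\mu=\pm1$. Also, $\pi A=\pi A'$ implies $A=A'$, since an element of $SO(n)$ which fixes a hyperplane pointwise is the identity.

Now let $\Bbbk$ be the countable field generated by the entries of all $A_f$ and $a_f$, $f\in F$. Choose vectors $v_1,\dots,v_q$ whose $nq$ coordinates are algebraically independent over $\Bbbk$, so that each of $W_1,\dots,W_p$ contains at least $5(n^2+1)|F|$ of the directions $u_i=v_i/|v_i|$. This can be done one coordinate at a time, since each coordinate need only avoid a countable set. Put $U=\{u_1,\dots,u_q\}$.

For $f\in F$ let $\pi_f$ be the orthogonal projection onto $a_f^\perp$; its entries lie in $\Bbbk$. Put
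$$\Pi(f,j)=\operatorname{span}(a_f,A_fv_j).$$
This subspace contains $f\sigma(u_j)$. By algebraic independence:

- any three of the $v_i$ are linearly independent;
- for fixed $f$, the vectors $\pi_fA_fv_j$ are nonzero and pairwise nonparallel;
- $\pi_fv_i\wedge\pi_fA_fv_j\ne0$ for all $i,j$.

For the last item with $i=j$ we need to know that the polynomial is not identically zero. If it were, (3) would give $\pi_fA_f=\pm\pi_f$. Then $\pi_fA_f^2=\pi_f$, so $A_f^2=I$, contrary to Lemma 2(a).

The last item says that $v_i\notin\Pi(f,j)$, which proves (a).

Let $h$ be as in (b). For at least $5(n^2+1)|F|$ indices $i$, the needle $h\sigma(u_i)$ has infinitely many points in $\operatorname{int}K$. Each of these is a positive multiple of a point of some set $K\cap f\sigma(u_j)$, and two of them must belong to the same pair $(f,j)$. The plane $\Pi(f,j)$ then contains the whole line $h(\mathbb Rv_i)$.

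Hence there are a single $f\in F$, a set $J$ of $5(n^2+1)$ indices, and a function $j(i)$ on $J$, with
$$a_h\in\Pi(f,j(i))\qquad\text{and}\qquad A_hv_i\in\Pi(f,j(i))\qquad(i\in J).$$
Write $\pi=\pi_f$. No three of the vectors $A_hv_i$ lie in a plane, so $j(i)$ takes each value at most twice, and in particular is not constant. Two different planes $\Pi(f,j)$ meet only in $\mathbb Ra_f$, so $\pi a_h=0$. We also have the equations
$$\pi A_hv_i\wedge\pi A_fv_{j(i)}=0\qquad(i\in J). \tag{4}$$

Each set $\{i,j(i)\}$ meets at most four of the others. So we can select $n^2+1$ of the equations (4) which involve pairwise disjoint sets of vectors. Their coefficients lie in the field $\Bbbk'$ obtained by adjoining the entries of $A_h$ to $\Bbbk$.

Suppose that none of the selected equations is a polynomial identity in the coordinates of the $v$'s. Then these coordinates have transcendence degree at most $nq-(n^2+1)$ over $\Bbbk'$. But $\Bbbk'$ has transcendence degree at most $n^2$ over $\Bbbk$, so they have transcendence degree less than $nq$ over $\Bbbk$. This contradicts their choice.

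So for some $i$, equation (4) is an identity. That is impossible if $j(i)\ne i$, since $\pi A_h$ and $\pi A_f$ both map onto $a_f^\perp$, of dimension at least 2. Thus $j(i)=i$, and (3) gives $\pi A_h=\pm\pi A_f$.

For this $i$ there are $x,x'\in\sigma(u_i)$ such that $y=hx$ and $y'=fx'$ lie in $K$ and are positive multiples of each other. Applying $\pi$, which annihilates $a_h$ and $a_f$, shows that $\pi A_hv_i$ is a positive multiple of $\pi A_fv_i\ne0$. So the sign is $+$, and $A_h=A_f$.

Finally, $|x-x'|\le\delta R$, and $|y-y'|\le\kappa\delta R$ by (2). Therefore
$$|a_h-a_f|=|(y-y')-A_f(x-x')|\le2\kappa\delta R.\qquad ∎$$

Proof of Lemma 4. The compact set $Z$ lies in finitely many great circles. As $n\ge3$, it is nowhere dense in $S^{n-1}$. By Lemma 3(a) it is disjoint from $U$.

For large $k$ choose a continuous function $\beta_k:S^{n-1}\to[0,1]$, equal to 1 on $Z$ and supported within $1/k$ of $Z$. Let $K_k\subset K$ have radial function $(1-2\kappa\delta\beta_k)\rho$, and put $Y_k=K_k\cup\Sigma$.

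For $f\in F$ the compact sets $Y_k$ and $fY_k$ are disjoint. Indeed:

- $K\cap fK=\emptyset$, by Lemma 2;
- $\Sigma\cap f\Sigma=\emptyset$, by Lemma 3(a);
- $K_k\cap f\Sigma=\emptyset$, by (2) and the definition of $Z$;
- $fK_k\cap\Sigma=\emptyset$, by the previous item applied to $f^{-1}$.

Next we thicken the needles. Choose a continuous $\alpha_k:S^{n-1}\to[0,1]$, equal to 1 on $U$ and vanishing on the support of $\beta_k$. Let $L_k\supset Y_k$ have radial function
$$(1-2\kappa\delta\beta_k+\delta\alpha_k)\rho .$$
If $\alpha_k$ is supported near enough to $U$, then $L_k$ lies in so small a neighborhood of $Y_k$ that $L_k\cap fL_k=\emptyset$ for all $f\in F$. Since $L_k\subset(1+\delta)K$, pairs of members of $Q$ with $\gamma>1+\delta$ also give disjoint copies of $L_k$. So $L_k$ satisfies (a).

Suppose that (b) fails for infinitely many $L_k$, with motions $h_k$. These motions are all close, so we may assume that $h_k\to h$, where $\gamma(h)\le1+\delta_1$.

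Let $\Omega$ be the set of nonzero points of $\operatorname{int}K$ whose direction is not in $Z$. It is open, and dense in $K$. Each of its points has a neighborhood contained in $L_k$ for all large $k$.

If $\gamma(h)<1$, then $\Omega\cap h\Omega\ne\emptyset$, and so $L_k$ and $h_kL_k$ overlap for large $k$. Hence $\gamma(h)\ge1$.

If $hx\in\Omega$ for some $x\in\Sigma$, then for large $k$ the point $h_kx$ of $h_kL_k$ is interior to $L_k$. A star body is the closure of its interior, so again there is an overlap. Hence $h\Sigma$ misses $\Omega$.

Lemma 3(b) thus applies to $h$. It shows that $h_k$ satisfies the conclusions of (b) for large $k$, a contradiction. This proves the lemma, and with it Theorem 1. ∎

## IV. A New Example: the Keyed Heptagon in $\mathbb H^2$

The proof of Theorem 1 uses dilations, in the form of Lemma 1. In $\mathbb E^n$ a smaller copy of a body can always be packed with greater center density. We now give a body in $\mathbb H^2$ for which a slight shrinking gains nothing. The use of indentations whose failure to be filled costs area is adapted from [Bow1] and [BoR2, Example 5].

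Start with the tiling of $\mathbb H^2$ by regular heptagons with angles $2\pi/3$. Each has area $\pi/3$. Their centers are the vertices of a triangulation by equilateral triangles, with angles $2\pi/7$ and area $\pi/7$.

Given an edge of the tiling, use the Klein model with its midpoint at the origin and the edge on the vertical axis. The two adjacent centers are then at $(\pm b,0)$, where
$$b=\sqrt{1-4\sin^2(\pi/7)}=0.49\ldots$$
Put $d=1/5$. For small $w>0$, replace the middle of the edge by the polygonal path through
$$(0,-2w),\qquad(d,-w),\qquad(-d,w),\qquad(0,2w).$$
This path is symmetric under the half turn about the origin, so the replacement can be made on all edges, invariantly under the orientation preserving symmetries of the tiling.

We obtain a tiling $\mathcal T$ by copies of a polygon $T$, of area $\pi/3$, with sevenfold rotational symmetry. Since $2d<b$, the line through each segment of the path separates the two centers. So $T$ is a star body about its center, which we take to be $\mathcal O$.

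Along each former edge $T$ has a "spike", whose tip has a small angle $\theta$, and a "slot" of the same angle. For small $w$ every other angle of $T$ is greater than $\theta$. The orientation preserving symmetries of $T$ permute the seven tips. They are therefore the seven rotations, and so a copy of $T$ lies in exactly one copy of $\mathcal T$.

**Theorem 2.** *If $w$ is small enough, there are $s>0$ and $c_*<3/\pi$ with the following properties.*

*(a) Every star body $K$ with $(1-s)\rho_T<\rho_K<\rho_T$ has $c(K)=3/\pi$. It has uncountably many pairwise noncongruent optimally dense packings which are periodic.*

*(b) $c(T)=3/\pi$, but $c(K)\le c_*$ whenever $\rho_K>\rho_T$.*

The bodies in (a) form an open set, so aperiodicity is not typical in $\mathbb H^2$. Nor is uniqueness in the sense of [BHRS, Definition 4], since noncongruent cocompact packings give measures with disjoint supports. By (b), the optimal density $D$ is discontinuous at $T$, whereas for disks it depends continuously on the radius [Bow2].

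Proof of Theorem 2. We need two lemmas. Fix three mutually adjacent tiles $T_1,T_2,T_3$ of $\mathcal T$.

**Lemma 5.** *If $w$ is small enough, there is a compact neighborhood $\mathcal N$ of the identity in $\mathcal G^2$ with the following property. If $g_1,g_2,g_3\in\mathcal N$ and the bodies $g_iT_i$ do not overlap, then $g_1=g_2=g_3$.*

Fix such $w$ and $\mathcal N$. Let $T^s$ have radial function $(1-s)\rho_T$. In a packing of $T^s$, call three members "good" if the corresponding copies of $T$ are, in some order, $gg_1T_1$, $gg_2T_2$, $gg_3T_3$, with $g\in\mathcal G^2$ and $g_i\in\mathcal N$. Their centers span a "good triangle". A congruent copy of $(T_1,T_2,T_3)$ will be called "perfect".

Fix $R>\max\rho_T$. We write $o(1)$ for quantities which tend to 0 with $s$, uniformly over all packings.

**Lemma 6.** *There is $\epsilon>0$ such that, for small $s$, every packing of $T^s$ has the following properties.*

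*(a) A good triangle has angles $2\pi/7+o(1)$, and each of its three bodies covers area $\pi/21+o(1)$ of it.*

*(b) Distinct good triangles do not overlap. A center is a vertex of at most seven of them, and if it is a vertex of seven, their angles there add up to $2\pi$.*

*(c) If a center is a vertex of fewer than seven good triangles, the disk of radius $R$ about it contains uncovered area at least $\epsilon$.*

Granting these, we distribute area among the bodies of a packing of $T^s$. Let $M$ bound the number of centers within distance $R$ of any point, for all $s\le1/2$. The rule has three parts.

1. A good triangle with angles $\alpha_1,\alpha_2,\alpha_3$ has area $\sum_i(\pi/3-\alpha_i)$. It gives the positive amount $\pi/3-\alpha_i$ to the body at its $i$th vertex.
2. Outside the good triangles, covered area goes to the body which covers it.
3. Outside the good triangles, a fraction $1/M$ of the uncovered area goes to each body with center within distance $R$.

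The rule is equivariant, moves area a bounded distance, and gives out no more than there is. By the mass transport principle [BeSc], if every body receives at least $a$, then the center density of any invariant measure is at most $1/a$.

A body at seven good triangles receives at least $7\pi/3-2\pi=\pi/3$.

Consider a body at $k<7$ good triangles. Only boundedly many good triangles come within distance $R$ of its center, and each of them is covered by its own three bodies up to area $o(1)$. So the three parts of the rule give it at least
$$\frac{k\pi}{21}+\Big(\frac\pi3-\frac{k\pi}{21}\Big)+\frac\epsilon M-o(1).$$
Fix $s$ so small that this is at least $\pi/3+\epsilon/2M$. We conclude that $c(T^s)\le3/\pi$.

The tiling $\mathcal T$ has center density $3/\pi$. By monotonicity, $c(K)=3/\pi$ whenever $T^s\subset K\subset T$.

Now let $K$ be as in (a). Let $\Gamma$ be the group of the Klein quartic, a cocompact group of symmetries of $\mathcal T$ which acts freely on the tiles with 24 orbits. Placing a copy of $K$ inside each tile, $\Gamma$-equivariantly, gives a periodic optimally dense packing. The bodies of one $\Gamma$-orbit can be moved slightly within their tiles. The distance between the centers of mass of two suitable bodies then ranges over an interval, while any one packing has only countably many such distances. This proves (a).

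If $\rho_K>\rho_T$, a packing of $K$ is a packing of both $T$ and $T^s$. By Lemma 5 a good triple in it would be perfect, and then the three copies of $K$ would overlap. So there are no good triangles, and (b) holds with $c_*=(\pi/3+\epsilon/2M)^{-1}$. It remains to prove the lemmas.

Proof of Lemma 5. Suppose there is no such neighborhood for a given $w$. Then there are nonoverlapping triples with $g_1$ the identity, and with $g_2,g_3$ tending to the identity but not both equal to it. Rescaling and passing to a limit gives Killing fields $X_1=0$, $X_2$, $X_3$, with $\|X_2\|+\|X_3\|=1$.

Take $i\ne j$, and use the Klein coordinates of the common edge, with $T_i$ on the left. The point $p=(d,-w)$ is a tip of $T_i$. Near $p$, the complement of the interior of $T_j$ is the spike of $T_i$, so $g_j^{-1}g_ip$ lies in that spike. It follows that $(X_j-X_i)(p)$ lies in the convex cone spanned by $(d,w)$ and $(d,-w)$. The same argument at the tip $-p$ of $T_j$ puts $(X_j-X_i)(-p)$ in the same cone.

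If this happens for arbitrarily small $w$, take a further limit. Each difference $X_j-X_i$ is then tangent, at two distinct points, to the line through the centers of $T_i$ and $T_j$. Its normal component along that line is a Jacobi field with two zeros, and so vanishes. Thus $X_j-X_i$ is an infinitesimal translation along the line.

Infinitesimal translations along the three sides of a hyperbolic triangle are linearly independent. Indeed, when Killing fields are identified with vectors of $\mathbb R^{2,1}$, they correspond to the normals of the three sides, which form a basis. But the three differences $X_2-X_1$, $X_3-X_2$ and $X_1-X_3$ add up to zero. So each of them vanishes, contrary to the normalization. ∎

Proof of Lemma 6. As $s\to0$, any sequence of packings of $T^s$ has a subsequence converging to a packing of $T$. By Lemma 5, good triples converge to perfect ones. The triangle of a perfect triple lies in the interior of the union of its tiles, and by symmetry each tile covers a third of it. This gives (a).

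For (b), consider a sequence of pairs of distinct good triangles which meet, and move a common point to the origin. In the limit we have two perfect triples whose unions overlap. They share a tile, so they lie in the same copy of $\mathcal T$.

Two bodies of the approximating packing which have the same limit must coincide, since otherwise they would overlap. So the limiting triangles are distinct triangles of the triangulation, and the approximating triangles share exactly the vertices which their limits share. For small $s$ they therefore lie on opposite sides of a common edge, or in disjoint sectors at a common vertex. The same reasoning, applied to all the good triangles at one center, gives the rest of (b).

If (c) failed for every $\epsilon$, we would obtain in the limit a packing of $T$ which contains $T$ itself and covers the disk of radius $R$ about $\mathcal O$. At the bottom of a slot of $T$, the other bodies must fill an angle $\theta$. This can only be done by the tip of a single spike, and that determines the body to which the spike belongs. So $T$ has the same seven neighbors as in $\mathcal T$, and lies in seven perfect triples. The approximating bodies then lie in seven good triples, a contradiction. This proves the lemma, and Theorem 2. ∎

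The example shows the only way in which aperiodicity can fail to be typical in a hyperbolic space. This follows from the counting argument which [BoR1] used for balls.

**Theorem 3.** *Let $n\ge2$. The typical star body $K$ in $\mathbb H^n$ is either aperiodic or has a neighborhood in $\mathcal S$ on which $c$ is constant.*

Proof. Lattices in $\mathcal G^n$ have only countably many covolumes. For $n=2$ this follows from the Gauss–Bonnet formula, and for $n\ge3$ from Mostow–Prasad rigidity and finite presentability. The center densities of periodic packings are rational multiples of the reciprocals of these covolumes, so they lie in a countable set $V$.

For $v\in V$ let $E_v=\{K:c(K)=v\}$. If $E_v$ is dense in an open set, then every body in that set contains one member of $E_v$ and is contained in another. By monotonicity the whole open set lies in $E_v$. So $E_v\setminus\operatorname{int}E_v$ is nowhere dense. A body outside all these sets is either aperiodic or interior to some $E_v$. ∎

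## V. Summary

We have tested the suggestion of [BHRS] that aperiodicity is generic, in the space of star bodies. In $\mathbb E^n$ with $n\ge3$ it is correct, in a strong form. The densest packings of a typical body are not crystals, nor are they structures of any kind with finitely many orientations. Such bodies lie arbitrarily near the ball and the cube.

In $\mathbb H^2$ the suggestion is incorrect. The Gauss–Bonnet formula fixes the number of bodies per unit area in a locked pattern, and this protects a crystal against all small changes of the shape.

Several questions are not settled here.

- The proof of Theorem 1 does not apply to $\mathbb E^2$. There rotations commute, and lines in general position meet.
- We have not shown that the second alternative of Theorem 3 occurs for $n\ge3$.
- We have not decided whether the typical star body in $\mathbb E^n$ has only one optimally dense measure.
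- Convex bodies form a nowhere dense subset of $\mathcal S$, so our results on typical bodies say nothing about them.
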